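\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\tr}{\textnormal{tr}}
\newcommand{\ric}{\textnormal{Ric}}
\newcommand{\vol}{\textnormal{Vol}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\ep}{\epsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Ricci flow and the rate of birational contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at every finite time, volume non-collapsing singularity, the K\"ahler-Ricci flow on a compact K\"ahler manifold converges to the contracted space in Gromov-Hausdorff topology at a polynomial rate. Nothing is assumed about the exceptional locus, the initial metric or the curvature. As a consequence, the distance function is uniformly H\"older continuous in time up to the singular time.
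\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Hamilton's Ricci flow \cite{H} often becomes singular in finite time. To continue it by surgery, one needs to know which space is left at the singular time and how well the smooth time slices approximate it. For K\"ahler metrics, this space is predicted by birational geometry.

Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n\geq 2$, and let $\omega(t)$ solve the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\partial_t\omega=-\ric(\omega),\qquad \omega(0)=\omega_0 .
\end{equation}
We write $g(t)=2\omega(t)(\cdot,J\cdot)$ for the Riemannian metric and $d_t$ for its distance. By \cite{TZ}, the maximal existence time is
$$T=\sup\{t>0~|~[\omega_0]-2\pi t\,c_1(X)\textnormal{ is K\"ahler}\}.$$
Suppose that $T<\infty$ and that the volume does not tend to $0$ as $t\to T$. Then the limiting class is $\pi^*[\theta_Y]$, where $\pi:X\to Y$ is a bimeromorphic morphism onto a normal compact K\"ahler space and $\theta_Y$ is a K\"ahler form on $Y$. This is Kawamata's base point free theorem when $[\omega_0]$ is rational, and a theorem of Hacon and Xie \cite{HX} in general.

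The analytic minimal model program of Song and Tian \cite{ST} predicts that the flow realizes $\pi$ in Gromov-Hausdorff topology. This was proved for the contraction of divisors $\PP^{n-1}$ by Song and Weinkove \cite{SW1,SW2}, and for small contractions with Calabi symmetry by Song and Yuan \cite{SY}. Song \cite[Theorem 1.1]{So} proved it, without symmetry, for disjoint submanifolds $\PP^m$ with normal bundle $\oplus_j\OO_{\PP^m}(-a_j)$, where $a_j>0$ and $\sum a_j\le m$.

The general case is recent. The diameter was bounded in \cite{GPSS}, and Li and Zhang \cite{LZ} showed that the Gromov-Hausdorff limit is unique. Jian and Song \cite{JS1} proved the Type I bound for the scalar curvature conjectured in \cite{JST}. They then showed \cite[Theorem 1.2]{JS2} that $d_t(x,y)$ converges uniformly to $d_T(\pi(x),\pi(y))$, where $d_T$ is a metric inducing the topology of $Y$. Another proof of the uniform convergence is given by Zhang and Zhang \cite{ZZ}.

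These general convergence theorems give no rate, because distances are controlled on one side only. It is known that $d_s\le d_t+C\sqrt{t-s}$ for $s<t$, so that the distances are almost increasing and have a limit. For their growth, \cite[Theorem 1.7]{ZZ} gives $d_t\le d_s+C(s)\sqrt{t-s}$ for $t\le (T+s)/2$, with a constant that is not controlled as $s\to T$. The uniform estimate of Bamler and Zhang \cite{BZ} requires bounded scalar curvature, which fails at $T$. Our main result supplies the missing side.

\begin{theorem}\label{main}
Let $g(t)$, $t\in[0,T)$, be a maximal solution of \eqref{krf} on a compact K\"ahler manifold $X$. Suppose that $T<\infty$ and $\lim_{t\to T}\vol(X,g(t))>0$. Then there exist $\alpha\in(0,1/2)$ and $C>0$ such that the following holds for all $t\in[0,T)$.
\begin{enumerate}
\item For all $x,y\in X$, with $\ell=d_T(\pi(x),\pi(y))$,
$$-C(T-t)^{1/2}\le \ell-d_t(x,y)\le C\,\ell^{\,1-2\alpha}(T-t)^{\alpha}.$$
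\item The Gromov-Hausdorff distance satisfies
$$d_{GH}\big((X,g(t)),(Y,d_T)\big)\le C(T-t)^{\alpha}.$$
\end{enumerate}
\end{theorem}

The new assertion is the second inequality in (1). It is invariant under parabolic scaling: distances much larger than $\sqrt{T-t}$ already have their final values, up to a polynomially small relative error. The theorem applies to the contractions in \cite{So}. It also applies when $\pi$ has a positive dimensional family of singular fibres, and when the tangent flows are singular.

\begin{corollary}\label{holder}
In the setting of Theorem \ref{main}, there exists $C>0$ such that for all $x,y\in X$ and $s,t\in[0,T)$,
$$|d_t(x,y)-d_s(x,y)|\le C|t-s|^{\alpha/(1+2\alpha)}.$$
\end{corollary}

We expect that the optimal exponent in Theorem \ref{main} is $1/2$, but we have not been able to prove this. Our $\alpha$ depends on the flow and is not explicit. We also do not treat the collapsing case. Both questions are discussed in section 5.

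The difficulty is that a minimizing geodesic may run inside the high curvature region for its whole length, and its length could keep growing there at every scale. We do not estimate the curvature along it. If the distance between its endpoints grows little during one time scale, then the heat flow $h$ of a distance function has small Hessian near the geodesic, as in \cite{CN}. The K\"ahler condition keeps the Hessian small in $L^2$ up to the singular time, with a linear bound. We then replace the geodesic by a tube of probability measures transported by $\nabla h$. This bounds all future growth of the distance by a constant times its recent growth, and the rate follows by hole filling \cite{W}.

Section 2 contains the heat kernel estimates and an inequality for one-forms. Section 3 proves auxiliary volume, Poincar\'e and cut-off estimates. There we use the idea of \cite{JS1} to measure $d^c$ of the Ricci potential modulo closed forms, and we construct peak functions in the manner of \cite{DS,JST,JS2}. A related volume bound for shrinkers is in \cite{Z}, and conjugate functions for almost splitting functions were introduced in \cite{HJ}. Theorem \ref{main} is proved in section 4.

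\section{Heat kernels and one-forms}

\subsection{Known estimates}
We rescale and translate time so that the flow is defined on $[-4,0)$, and we only consider times $\ge -2$. With our normalization, $\partial_tg=-2\ric_g$, $\Delta=\tr_\omega\ddbar$ and $R=\tr_\omega\ric(\omega)$. We put $\Box=\partial_t-\Delta$ and $d^c=\sqrt{-1}(\dbar-\partial)$, and we call solutions of $\Box u=0$ caloric. Positive constants $c,C$ depend only on the flow, and subscripts show any further dependence.

Let $\theta=\pi^*\theta_Y$. By \cite[Theorem 1.1, Proposition 2.1]{JS1} and \cite{GPSS},
\begin{equation}\label{basic}
-C\le R\le C|t|^{-1},\qquad \theta\le C\omega(t),\qquad \textnormal{diam}(X,g(t))\le C .
\end{equation}
In particular $dV_t\le C\,dV_s$ for $s\le t$. Let $P_{s,t}$ be the solution operator of the heat equation and $K(x,t;y,s)$ its kernel. By \cite[Lemma 3.1]{Ha} and \cite[Theorem 1.5]{ZZ}, for $s<t<0$,
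\begin{equation}\label{gauss}
\frac{c}{(t-s)^n}e^{-Cd_s(x,y)^2/(t-s)}\le K(x,t;y,s)\le \frac{C}{(t-s)^n}e^{-c\,d_s(x,y)^2/(t-s)} .
\end{equation}
By \cite[Theorem 8.1]{B} and Perelman's non-collapsing theorem \cite{P},
\begin{equation}\label{vol}
\vol_t B_t(x,r)\le Cr^{2n}\ \ (r>0),\qquad \vol_tB_t(x,r)\ge cr^{2n}\ \ (r^2\le |t|).
\end{equation}

Fix a base point $(x,t)$, put $\tau=t-s$, and write
$$d\nu_{x,t;s}=K(x,t;\cdot,s)\,dV_s=(4\pi\tau)^{-n}e^{-f}dV_s,\qquad S=\ric_g+\nabla^2f-\frac{g}{2\tau}.$$
We abbreviate this probability measure to $\nu_s$, and $\|\cdot\|_p$ is the norm of $L^p(\nu_s)$. We shall use the Poincar\'e inequality of Hein and Naber \cite{HN},
\begin{equation}\label{hn}
\textnormal{Var}_{\nu_s}(u)\le 2\tau\|\nabla u\|_2^2 ,
\end{equation}
and the bounds from \cite[Proposition 5.13]{B} and from Perelman's entropy formula \cite{P},
\begin{equation}\label{entropy}
\tau\|\nabla f\|_2^2\le C,\qquad \int_{-2}^t\tau\|S\|_2^2\,ds\le C .
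\end{equation}
We also use hypercontractivity \cite[Theorem 12.1]{B}: if $u\ge0$, $\Box u\le 0$, $s<s'<t$ and $q\geq 2$, then
\begin{equation}\label{hyper}
\|u\|_{L^q(\nu_{s'})}\le\|u\|_{L^2(\nu_s)}\qquad\textnormal{whenever }\ t-s\ge (q-1)(t-s').
\end{equation}
The base time $t=0$ is allowed. In that case $K(x,0;\cdot,\cdot)$ is a smooth subsequential limit of $K(x,t;\cdot,\cdot)$ as $t\to0$, and the estimates above pass to the limit.

Let $u,v$ be real caloric functions and $\beta=d^cu-dv$. Then $|\beta|=|\dbar(u+\sqrt{-1}v)|_\omega$, the form $\beta$ solves the Hodge heat equation, and
\begin{equation}\label{bochner}
\Box\ip{\nabla u}{\nabla v}=-2\ip{\nabla^2u}{\nabla^2v},\qquad \Box|\beta|^2=-2|\nabla\beta|^2,\qquad \Box|\beta|\le0 .
\end{equation}
Hence $P_{s,t}$ does not increase Lipschitz constants, and
\begin{equation}\label{grad}
|\nabla P_{s,t}u|\le C(t-s)^{-1/2}\sup|u| .
\end{equation}
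By \eqref{gauss} and \eqref{vol}, there is a constant $C_0$ such that, for every $h$ that is $1$-Lipschitz for $g(s)$,
\begin{equation}\label{lower}
|P_{s,t}h-h|\le C_0\sqrt{t-s},\qquad d_s\le d_t+C_0\sqrt{t-s}.
\end{equation}
The second inequality follows from the first, applied to $h=d_s(x,\cdot)$, after doubling $C_0$.

\subsection{A rough distance estimate}

\begin{lemma}\label{rough}
For $-1\le s<t<0$ we have $d_t\le C(d_s+\sqrt{t-s})$.
\end{lemma}

\begin{proof}
Fix $t$, and let $v(\cdot,s)=\int_s^t\log(\omega(t')^n/\omega(s)^n)\,dt'$. Then
$$\ddbar v=\omega(t)-\omega(s)+(t-s)\ric(\omega(s)),\qquad\partial_sv=(t-s)R .$$
So $\Box v=n-\tr_{\omega(s)}\omega(t)$. Also $v\le C(t-s)^2$. If $b$ is $1$-Lipschitz for $g(t)$, then $|\nabla b|^2_{g(s)}\le\tr_{\omega(s)}\omega(t)$. Integration against $\nu_{x,t}$ gives
$$\int_s^t\|\nabla b\|_2^2\,ds'\le C(t-s).$$
We have $|\frac{d}{ds}\int b\,d\nu_s|\le\|\nabla b\|_2\|\nabla f\|_2$. Using \eqref{entropy} and summing over dyadic time intervals, we get $|b(x)-\int b\,d\nu_{x,t;s}|\le C\sqrt{t-s}$.

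Suppose $d_s(x,y)\le\sqrt{t-s}$. Choose $s'\in[2s-t,s]$ at which $\|\nabla b\|_2\le C$ for both $\nu_{x,t;s'}$ and $\nu_{y,t;s'}$. By \eqref{gauss}, \eqref{vol} and \eqref{lower}, these two measures dominate a common measure of mass $c$. So by \eqref{hn} the two means of $b$ differ by at most $C\sqrt{t-s}$. Taking $b=d_t(x,\cdot)$ gives $d_t(x,y)\le C\sqrt{t-s}$. The general case follows by subdividing a geodesic.
\end{proof}

From now on $d(x,y)=\lim_{t\to0}d_t(x,y)$ is the pullback to $X$ of the limiting metric on $Y$, and $B(x,r)=\{d(x,\cdot)<r\}\subset X$. By \eqref{lower} and Lemma \ref{rough},
\begin{equation}\label{quasi}
c(d+r)\le d_t+r\le C(d+r)\qquad\textnormal{for }t\in[-r^2,0),\ r\le1 .
\end{equation}
So $d_s$ can be replaced by $d$ in \eqref{gauss} when $t\ge s/2$. Moreover $(X,d)$ is doubling. Indeed, if $\delta$ is small and $t=-\delta^2r^2$, then $B_t(x,\delta r)\subset B(x,r/2)$, so \eqref{vol} bounds the number of $r$-separated points in a ball of radius $2r$.

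\begin{lemma}\label{transfer}
There exists $m_0\ge2$ with the following property. Let $s\geq -1$, and let $u\ge0$ satisfy $\Box u\le0$ on $X\times[s,0)$. If $t_*\in[s/m_0,0]$, $z\in B(p,D\sqrt{|s|})$ and $s/m_0\le t'\le t<0$, then
$$\int u^2\,d\nu_{z,t;t'}\le C_D\int u^2\,d\nu_{p,t_*;s}.$$
For $t'=t$ the left side means $u(z,t)^2$.
\end{lemma}

\begin{proof}
Put $s'=2s/m_0$. Since $u^2$ is a subsolution, the left side is at most $\int u^2d\nu_{z,t;s'}$. By \eqref{gauss} and \eqref{vol}, there is $a>1$, independent of $m_0$ and $D$, such that the density of $\nu_{z,t;s'}$ with respect to $\nu_{p,t_*;s'}$ is bounded in $L^a(\nu_{p,t_*;s'})$ by a constant depending on $m_0$ and $D$. Now apply H\"older's inequality and \eqref{hyper} with $q=2a/(a-1)$ and $m_0=2q$.
\end{proof}

\subsection{Almost exact one-forms}
For a real one-form $\beta$ at time $s$, let
$$\EE(\beta)=\min_\vartheta\|\beta-d\vartheta\|_2^2,$$
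where the minimum is over smooth real functions on $X$.

\begin{lemma}\label{exact}
We have $\EE(\beta)\le C\tau\|S\|_2\|\beta\|_4^2+C\sqrt\tau\,\|d\beta\|_2\|\beta\|_2$.
\end{lemma}

\begin{proof}
Adjoints and inner products are taken in $L^2(\nu_s)$. Let $\beta'=\beta-d\vartheta$ be the minimizer, so that $d^*\beta'=0$ and $\EE(\beta)=\ip{\beta'}{\beta}$. For $M>0$ put $\beta_1=\min(1,M/|\beta|)\beta$. Then $\|\beta-\beta_1\|_2\le\|\beta\|_4^2/M$. Solve
$$\Big(\nabla^*\nabla+\frac1{2\tau}\Big)\xi=\beta_1 .$$
The maximum principle gives $|\xi|\le2\tau M$, and pairing with $\xi$ gives $\|\nabla\xi\|_2\le\sqrt\tau\|\beta\|_2$. The weighted Weitzenb\"ock formula reads $\beta_1=dd^*\xi+d^*d\xi-S(\xi)$. Therefore
\begin{align*}
\EE(\beta)&=\ip{\beta'}{\beta-\beta_1}+\ip{d\beta}{d\xi}-\ip{\beta'}{S(\xi)}\\
&\le\EE(\beta)^{1/2}\big(M^{-1}\|\beta\|_4^2+2\tau M\|S\|_2\big)+C\sqrt\tau\,\|d\beta\|_2\|\beta\|_2 .
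\end{align*}
The lemma follows by optimizing in $M$.
\end{proof}

We will apply this lemma at consecutive scales. Suppose nonnegative numbers satisfy $E_k\le(a_k+\ep)E_{k-1}+b_k$ and $\sum a_k^2\le C$. Since $a_k>\ep$ for at most $C\ep^{-2}$ indices,
\begin{equation}\label{iter}
E_k\le C_\ep\Big((2\ep)^kE_0+\sum_{j=1}^k(2\ep)^{k-j}b_j\Big).
\end{equation}

\section{Local holomorphic models}

This section is devoted to the following estimates, which hold at all small scales up to the singular time.

\begin{proposition}\label{geom}
There exist $r_*>0$ and $A\geq 1$ such that the following holds for $x\in X$, $0<r\le r_*$ and $t\in[-1,0)$.
\begin{enumerate}
\item $\vol_tB_t(x,r)\ge cr^{2n}$.
\item For every Lipschitz function $u$,
$$\inf_{a\in\mathbb{R}}\int_{B_t(x,r)}|u-a|^2dV_t\le Cr^2\int_{B_t(x,Ar)}|\nabla u|^2dV_t .$$
\item There is a smooth time-independent function $0\le\zeta_{x,r}\le1$, equal to $1$ on $B(x,r)$ and supported in $B(x,Ar)$, with $r|\nabla\zeta_{x,r}|+r^2|\Delta\zeta_{x,r}|\le C$ for $t\ge-r^2$.
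\item There is a smooth time-independent function $\chi=\chi_{x,r}$, depending continuously on $x$, with
$$ce^{-d(x,\cdot)/r}\le\chi\le Ce^{-d(x,\cdot)/r},\qquad r|\nabla\chi|+r^2|\Delta\chi|\le C\chi\ \ \textnormal{for }t\ge-r^2 .$$
\end{enumerate}
\end{proposition}

\subsection{The Ricci potential}
Let $V\subset Y$ be a Stein open set such that $\theta_Y$ has a potential near $\overline V$, and let $U=\pi^{-1}(V)$. Compact subsets of finitely many such $U$ cover $X$, so we may work on a compact set $U'\subset U$. By \eqref{basic}, $\pi$ is uniformly Lipschitz, and a smooth function pulled back from $Y$ has uniformly bounded gradient and Laplacian. In particular, small balls centered in $U'$ stay in a compact subset of $U$.

The form $\omega-|t|\ric(\omega)$ lies in $[\theta]$, and its time derivative is $-|t|\ddbar R$. After cutting off the potential of $\theta_Y$, we obtain a smooth function $\Psi$ on $X\times[-2,0)$ and a fixed form $\theta'$, with $|\theta'|\le C$ and $\theta'=0$ on $U$, such that
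\begin{equation}\label{psi}
\ddbar\Psi=\omega-|t|\ric(\omega)-\theta',\quad \partial_t\Psi=-|t|R,\quad \Box\Psi=\tr_\omega\theta'-n .
\end{equation}
By \eqref{basic}, $\Psi$ has a continuous limit $\Psi_0$, and $|\Psi(t)-\Psi_0|\le C|t|$. Since $|\log(\omega(t)^n/\omega(-2)^n)|\le C(1+|\log|t||)$, the forms $|t|\ric(\omega)$ tend weakly to $0$. Hence $\Psi_0$ is plurisubharmonic on $U$.

Put $\rho_j=2^{-j}$ and $\tau_j=\rho_j^2$. In the next two proofs the base point is $(x,0)$. From $\Box R=2|\ric_g|^2$ and \eqref{basic} we have
\begin{equation}\label{ricl2}
\int_{-2}^{-\tau}\|\ric_g\|_2^2\,ds\le C/\tau .
\end{equation}

\begin{lemma}\label{gauge}
Let $E(\tau)=\EE(d^c\Psi)$, evaluated at time $-\tau$. Then $E(\tau)\le C\tau$ for $0<\tau\le1$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the minimizer at time $-\tau'$, extended to later times as a caloric function, and let $w=\Psi+\sqrt{-1}\vartheta$. Since $\Box w$ is bounded, Duhamel's formula and \eqref{grad} give
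\begin{equation}\label{split}
w=w'+w'',\qquad \Box w'=0,\quad w''(-\tau')=0,\quad |\nabla w''|\le C\sqrt{\tau'} .
\end{equation}
By \eqref{bochner} and \eqref{hyper}, at time $-\tau$,
\begin{equation}\label{wbound}
\|\dbar w\|_p\le E(\tau')^{1/2}+C\sqrt{\tau'}
\end{equation}
holds for $p=2$ if $\tau\le\tau'$, and for $p=4$ if $\tau\le\tau'/3$.

Take $\tau'=\tau_{j-1}$ and let $a_j^2=\int_{\tau_j}^{\tau_{j-1}}\tau\|S\|_2^2\,d\tau$. Choose $\tau\in[\tau_j,\tau'/3]$ with $\tau\|S\|_2\le Ca_j$ and $\tau\|\ric_g\|_2\le C$. The form $\beta=d^c\Psi-d\vartheta$ then has $\|d\beta\|_2\le C$. Lemma \ref{exact} at time $-\tau$, followed by \eqref{wbound} from $-\tau$ to $-\tau_j$, gives
$$E(\tau_j)\le\big(Ca_j+\tfrac1{16}\big)E(\tau_{j-1})+C\tau_j .$$
By \eqref{entropy} and \eqref{iter}, $E(\tau_j)\le C\tau_j$. The intermediate values of $\tau$ are covered by \eqref{wbound}.
\end{proof}

\subsection{Peak functions}
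For $F\in\OO(U)$ let $|F|_j^2=|F|^2e^{-\Psi_0/\tau_j}$. At times $|t|\le C\tau_j$, replacing $\Psi_0$ by $\Psi(t)$ changes this by a bounded factor.

\begin{lemma}\label{peak}
Let $U'\subset U$ be compact. There exists $A_0\geq 1$ such that for all $x\in U'$ and all large $j$ there is $F\in\OO(U)$ with
$$|F|_j\le C\textnormal{ on }U',\quad |F|_j\ge1\textnormal{ on }B(x,\rho_j),\quad |F|_j\le\tfrac12\textnormal{ on }U'\setminus B(x,A_0\rho_j).$$
Moreover, for each $D$ and all large $j$, there is $F\in\OO(U)$ with $|F|_j\le C_D$ on $U'$ and $|F|_j\ge1$ on $B(x,D\rho_j)$.
\end{lemma}

\begin{proof}
Since $|F^4|_{j+1}=|F|_j^4$, the second statement follows from the first. For the same reason, it suffices to prove the first statement for one among every $N$ consecutive large values of $j$, with $N$ fixed. Let $\ep>0$ be small. The constants $c,C$ below do not depend on $\ep$, and $j$ is large depending on $\ep$.

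\step{1} By \eqref{entropy}, one among every $N(\ep)$ consecutive $j$ satisfies $\int_{\tau_j}^{2\tau_j}\tau\|S\|_2^2\,d\tau\le\ep^7$. For such $j$, use \eqref{ricl2} to choose $\tau\in[\tau_j,(1+\ep)\tau_j]$ with
$$\tau\|S\|_2\le C\ep^3,\qquad \tau\|\ric_g\|_2\le C\ep^{-1/2}.$$
Integration by parts gives $\|\nabla f\|_4^4\le C\int|\nabla f|^2|\nabla^2f|\,d\nu$. Hence $\|\nabla f\|_4^2\le C\|\nabla^2f\|_2\le C\ep^{-1/2}/\tau$.

Let $w=\Psi+\sqrt{-1}\vartheta$ be as in \eqref{split}, with $\tau'=4m_0\tau_j$. At time $-\tau$ consider $\beta=d^c(\Psi-\tau f)-d\vartheta$. By Lemma \ref{gauge} and \eqref{wbound}, $\|\beta\|_4^2\le C\ep^{-1/2}\tau$. By \eqref{psi}, $\|d\beta\|_2\le C\tau\|S\|_2+C\|\theta'\|_2\le C\ep^3$, because $\nu(X\setminus U)\to0$ as $j\to\infty$. So Lemma \ref{exact} gives a real function $\vartheta'$ with
$$\|\dbar(\Psi-\tau f+\sqrt{-1}\vartheta')\|_2^2\le C\ep^2\tau .$$

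\step{2} Put $\lambda=\tau_j^{-1}-\tau^{-1}\in[0,\ep/\tau]$. At time $-\tau$ let
$$u=\exp\Big(\frac{\Psi-\tau f+\sqrt{-1}\vartheta'}{2\tau}+\frac{\lambda w}2\Big),\qquad \phi=\frac\Psi\tau+\lambda\Psi_0 .$$
Then $|u|^2e^{-\Psi/\tau_j}=e^{-f}$ and $\|\dbar u/u\|_2^2\le C\ep^2/\tau$. The manifold $U$ is weakly pseudoconvex, and $\ric(\omega)+\ddbar\phi\ge\omega/\tau$ on $U$. The H\"ormander-Demailly estimate \cite[Th\'eor\`eme 5.1]{D} therefore gives $F\in\OO(U)$ with
$$\int_U|u-F|^2e^{-\phi}dV\le\tau\int_U|\dbar u|_\omega^2e^{-\phi}dV .$$
Define $v=|F|^2e^{-\Psi(t)/\tau_j}$ for all $t$. We have shown that
\begin{equation}\label{close}
\int_U\big|\sqrt v-e^{-f/2}\big|^2dV_{-\tau}\le C\ep^2\tau^n .
\end{equation}

\step{3} On $U$ we have $\Box v\le nv/\tau_j-|\nabla v|^2/v$. Let $\zeta$ be a cut-off function pulled back from $V$ and equal to $1$ near $U'$. Then
$$\Box(\zeta^2v)\le n\zeta^2v/\tau_j+Cv\,1_{\textnormal{supp}\,d\zeta}.$$
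Integrate this against $\nu_{z,-\tau/2}$ over $[-\tau,-\tau/2]$, for $z\in U'$. The kernel is bounded on the support of $d\zeta$, and $\int_Uv\,dV_t\le C\tau^n$ for $t\ge-\tau$. By \eqref{gauss} and \eqref{close},
\begin{equation}\label{upper}
|F|_j^2(z)\le C\ep^2+Ce^{-c\,d(x,z)^2/\tau}+C\tau .
\end{equation}
The same holds on any larger compact subset of $U$, with other constants.

\step{4} It remains to bound $F$ from below. Rescale so that $\tau_j=1$. The function $\tilde F=Fe^{-w/2}$ satisfies $|\tilde F|^2=v$ and, on $U$,
$$2\Box\tilde F=\omega^{i\bar k}\tilde F_iw_{\bar k}+n\tilde F .$$
Let $a=1+|\dbar w|$. Since $v\le C$ on the support of $\zeta$ for $t\geq -4$,
$$\Box(\zeta^2|\tilde F|^2)\le-\zeta^2|\nabla\tilde F|^2+Ca^2,\qquad |\Box(\zeta^2\tilde F)|\le C(a\zeta|\nabla\tilde F|+1).$$
Fix $D$ so that $B(x,D)$ contains the unit $g(-\tau)$-neighborhood of $B(x,1)$, and let $z\in B(x,D)$. By \eqref{split} and Lemmas \ref{gauge} and \ref{transfer}, $\int a^2d\nu_{z,-\tau;t'}\le C$ for $t'\in[-\tau-1,-\tau]$. So the first inequality bounds the integral of $\zeta^2|\nabla\tilde F|^2$ against $d\nu_{z,-\tau;t'}\,dt'$ over this interval. The second then gives
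$$|\tilde F(z,-\tau)-P_{-\tau-\delta,-\tau}(\zeta^2\tilde F)(z)|\le C\sqrt\delta,\qquad 0<\delta\le1 .$$
Together with \eqref{grad}, this shows that $|\tilde F(z)-\tilde F(z')|\le Cd_{-\tau}(z,z')^{1/2}$ on $B(x,D)$ at time $-\tau$. On this ball $e^{-f}\ge c$. For small $\ep$, \eqref{close} and \eqref{vol} now force $|F|_j\ge c$ on $B(x,1)$. By \eqref{upper}, a constant multiple of $F$ has the required properties once $\ep$ is small and $A_0$ is large.
\end{proof}

We also need a gradient estimate. There is $A_1$ such that every holomorphic function $G$ on $B(z,A_1r)$ satisfies
\begin{equation}\label{holgrad}
|\nabla G|_{g(t)}(z)\le Cr^{-1}\sup|G|,\qquad t\in[-r^2,0).
\end{equation}
To see this, let $u$ be the caloric function equal to $d_{-2r^2}(z,\cdot)$ at time $-2r^2$. By \eqref{lower} and \eqref{quasi}, a suitable function of $u/r$ is a cut-off function $\zeta$ supported in $B(z,A_1r)$, equal to $1$ at $z$, with $|\nabla\zeta|^2+|\Box\zeta|\le Cr^{-2}$. Then $(t+2r^2)\zeta^2|\nabla G|^2+C|G|^2$ is a subsolution for large $C$, and \eqref{holgrad} follows from the maximum principle.

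\begin{lemma}\label{chart}
Let $x\in U'$ and let $r$ be small. There exist $j$ with $r\le\rho_j\le Cr$, functions $F_0,\dots,F_N\in\OO(U)$ with $N\le C$, and an open set $\Omega$ with $B(x,r)\subset\Omega\subset B(x,Cr)$, such that the following holds.
\begin{enumerate}
\item $|F_i|_j\le C$ near $U'$, and $|F_0|_j\ge1$ on $\Omega$.
\item $G=(F_1/F_0,\dots,F_N/F_0)$ maps $\Omega$ properly to the unit ball of $\CC^N$, and $|G|\le1/2$ on $B(x,r)$.
\item $|\nabla G|\le C/r$ on $\Omega\times[-r^2,0)$.
\item $\int_\Omega(\ddbar|G|^2)^n\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{peak} on a compact neighborhood of $U'$, and we write $\rho=\rho_j$. Cover the shell $\Sigma=\{2A_0\rho\le d(x,\cdot)\le3A_0\rho\}$ by $N\le C$ balls $B(y_i,\rho)$ with $y_i\in\Sigma$. Let $F_x$ and $F_{y_i}$ be the peak functions at these points, and set
$$F_i=F_{y_i}-\frac{F_{y_i}(x)}{F_x(x)}F_x .$$
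Then $F_i(x)=0$, and $|F_i|_j\ge3/4$ on $B(y_i,\rho)$. Choose $F_0$ with $1\le|F_0|_j\le C$ on $B(x,(3A_0+A_1)\rho)$. After multiplying $F_1,\dots,F_N$ by a constant, we have $|G|\ge1$ on $\Sigma$. So $G$ is a proper map from $\Omega=\{|G|<1\}\cap B(x,2A_0\rho)$ to the unit ball.

By \eqref{holgrad}, $|\nabla G|\le C/\rho$ on $B(x,3A_0\rho)$ for $t\ge-\rho^2$. Since $G(x)=0$, \eqref{quasi} shows that $|G|\le1/2$ on $B(x,r)$ if $\rho/r$ is a sufficiently large constant. This fixes $j$.

The fibres of $G|_\Omega$ are compact analytic subsets of $U$. Their connected components are contracted by $\pi$, because $V$ is Stein. Since $\pi$ is bimeromorphic, $G$ has generic rank $n$. So the component of $\Omega$ containing $x$ maps onto an $n$-dimensional analytic subset of the unit ball through $0$. Lelong's lower bound for the volume of such a set gives (4).
\end{proof}

Assertion (4) is the only place where we use that $\pi$ is bimeromorphic.

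\subsection{Proof of Proposition \ref{geom}}
By (3) and (4) of Lemma \ref{chart}, $\vol_t\Omega\ge cr^{2n}$ for $t\ge-r^2$. Together with \eqref{quasi} and \eqref{vol}, this proves assertion (1) of the proposition. For (3), we take a function of $|G|^2$ on $\Omega$ and extend it by $0$. For (4), choose a maximal $r$-separated set $\{p_i\}$ in $(X,d)$ and put
$$\chi_{x,r}=\sum_ie^{-d(x,p_i)/r}\zeta_{p_i,r}.$$
The supports have bounded overlap since $(X,d)$ is doubling, and the required bounds follow.

For (2), we first show that $g(t)$ and $g(-r^2)$ are comparable outside a set of small capacity.

\begin{lemma}\label{capacity}
Let $D\ge1$ and $\ep>0$. For sufficiently small $r$, and $s=-r^2$, there is a Lipschitz function $0\le\eta\le1$ on $B'=B_s(x,Dr)$ such that
$$\vol_s\{\eta<1\}+r^2\int_{B'}|\nabla\eta|^2dV_s\le\ep r^{2n},$$
and $C_{D,\ep}^{-1}g(s)\le g(t)\le C_{D,\ep}\,g(s)$ on $\{\eta>0\}$ for all $t\in[s,0)$.
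\end{lemma}

\begin{proof}
We may assume that $x$ lies in a fixed compact subset of the interior of $U'$. By Lemma \ref{chart}(4), after relabeling, $|dG_1\wedge\dots\wedge dG_n|_{g(s/2)}\ge cr^{-n}$ at some $z_0\in\Omega$. The form
$$\sigma=F_0^{n+1}dG_1\wedge\dots\wedge dG_n=\sum_{i=0}^n(-1)^iF_i\,dF_0\wedge\dots\wedge\widehat{dF_i}\wedge\dots\wedge dF_n$$
is holomorphic on $U$. Let
$$w=\log\big(r^{2n}|\sigma|^2_{g(t)}\big)-(n+1)\Psi/\tau_j .$$
Then $w(z_0,s/2)\ge-C$. On $U\times[s,0)$ we have $\Box w\le Cr^{-2}$ and $\Delta w\ge-Cr^{-2}$.

For $z\in U'$, choose $F$ with $1\le|F|_j\le C$ on $B(z,A_1\rho_j)$, and let $\Theta=r^2\ddbar\sum_{i=0}^n|F_i/F|^2$. Dividing every $F_i$ by $F$ divides $\sigma$ by $F^{n+1}$. So by \eqref{holgrad}, at $z$ and for $t\in[s,0)$,
$$\Theta\le C\omega(t),\qquad e^w\omega(t)^n\le C\Theta^n .$$
In particular $w\le C$ on $U'$, and we subtract a constant so that $w\le-1$ there. If $w(z,s)\ge-M$, these inequalities give $\Theta\ge ce^{-M}\omega(s)$, and hence $\omega(t)\ge ce^{-M}\omega(s)$ at $z$. Since $\omega(t)^n\le C\omega(s)^n$, the two metrics are then comparable at $z$, with constants depending on $M$.

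Let $\zeta$ be a cut-off function pulled back from $Y$, supported in $U'$ and equal to $1$ on a fixed neighborhood of $x$. The function $\tilde w=\max(w-M(1-\zeta),-M)$ extends by $-M$ to $X$, and $\Box\tilde w\le Cr^{-2}$ if $Mr^2\le1$. Hence $\int|\tilde w|\,d\nu_{z_0,s/2;s}\le C$. By \eqref{gauss},
$$\vol_s\big(B'\cap\{w(\cdot,s)<-M\}\big)\le C_DM^{-1}r^{2n}.$$
Next multiply $\Delta w\ge-Cr^{-2}$ by $\zeta_1^2/|w|$, where $\zeta_1$ is a Lipschitz cut-off function for $B'$ at scale $r$, and integrate by parts. To justify this, first replace $w$ by its maximum with a constant. We obtain $\int_{B'}|\nabla\log|w||^2dV_s\le C_Dr^{2n-2}$. So for large $M$ we can take
$$\eta=\min\Big(1,\Big(2-\frac{\log|w(\cdot,s)|}{\log M}\Big)_+\Big).\qedhere$$
\end{proof}

We now prove (2). Let $0\le u\le1$ be Lipschitz, and suppose that $\{u=0\}$ and $\{u=1\}$ each meet $B_t(x,2r)$ in $g(t)$-volume at least $c_1r^{2n}$. We claim that, with $A$ and $c$ depending on $c_1$,
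\begin{equation}\label{dg}
\int_{B_t(x,Ar)}|\nabla u|^2dV_t\ge cr^{2n-2}.
\end{equation}
Let $s=\min(t,-r^2)$ and $\nu=\nu_{x,s+r^2/2;s}$. Then $d\nu\ge cr^{-2n}dV_t$ on $B_t(x,2r)$. Let $\zeta_1$ be a cut-off function that equals $1$ on $B_s(x,(D-1)r)$, vanishes outside $B_s(x,Dr)$ and has gradient at most $1/r$. Let $\eta$ be given by Lemma \ref{capacity} if $s<t$, and let $\eta=1$ if $s=t$. For large $D$ and small $\ep$, the function $\zeta_1\eta u$ takes each of the values $0$ and $1$ on a set of $\nu$-measure at least $c$. So \eqref{hn} and \eqref{gauss} give
$$c\le Ce^{-cD^2}+C\ep+C_{D,\ep}\,r^{2-2n}\int_{B_s(x,Dr)}|\nabla u|^2_{g(t)}dV_t .$$
Fixing $D$ and $\ep$ and using \eqref{quasi} proves \eqref{dg}.

Now let $u$ be any Lipschitz function, and consider two balls of radius at least $r/2$ contained in $B_t(x,2r)$. Apply \eqref{dg} to the normalized truncation of $u$ between its medians on these balls. By (1), the medians differ by at most $Cr^{1-n}\|\nabla u\|_{L^2(B_t(x,Ar))}$. For $z\in B_t(x,r)$ we use the chain $B_t(x,r)$, $B_t(z,r)$, $B_t(z,r/2),\dots$. If $a$ is a median on $B_t(x,r)$, we get
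$$|u(z)-a|\le C\sum_{i\ge0}2^{-i}r\Big((2^{-i}r)^{-2n}\int_{B_t(z,2^{-i}(A+1)r)}|\nabla u|^2dV_t\Big)^{1/2}.$$
Taking $L^2$ norms and using Fubini's theorem and \eqref{vol} proves (2), with a larger $A$. \qed

\section{The rate of contraction by Ricci flow}

Let $\Lambda=\sqrt{8m_0}\ge4$, $r_k=\Lambda^{-k}r_0$ and $t_k=-r_k^2$. The radii to which we apply Proposition \ref{geom} will be bounded by a fixed multiple of $r_0$, and we choose $r_0$ so small that they are less than $r_*$. The constants in sections 4.1 and 4.2 do not depend on $r_0$.

Fix $x\neq y$ in $X$ and an integer $l\ge2$. Let $\gamma:[0,L]\to X$ be a unit speed minimizing geodesic from $x$ to $y$ for $g(t_l)$. In this section $s$ is the parameter of $\gamma$, and $0\le k\le l-2$. We set
$$h_k(\cdot,t)=P_{t_k,t}\big(d_{t_k}(x,\cdot)\big),\qquad q_k=1-|\nabla h_k|^2\ge0 .$$
Then $\Box q_k=2|\nabla^2h_k|^2$, and $q_k\to0$ in $L^1$ as $t\to t_k$. Hence
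\begin{equation}\label{q}
q_k(z,t)=2\int_{t_k}^t\int|\nabla^2h_k|^2\,d\nu_{z,t;t'}\,dt' .
\end{equation}
At the point $(\gamma(s),t_l)$ define
$$e_k(s)=2-2\ip{\nabla h_k}{\dot\gamma}=q_k+|\nabla h_k-\dot\gamma|^2\le 4 .$$
By \eqref{lower}, its integral is controlled by the growth of the distance:
\begin{equation}\label{inte}
\int_0^Le_k\,ds\le2\big(d_{t_l}(x,y)-d_{t_k}(x,y)\big)+4C_0r_k .
\end{equation}
We also put
$$\bar e_k=\Lambda^{-2k}+\sum_{j=0}^k\Lambda^{-2(k-j)}e_j,\qquad I_k=\int_0^L\bar e_k\,ds .$$

Call a pair $(b,t)$ {\it $k$-admissible} if $t\in[t_{k+1},0)$, the function $b$ is $1$-Lipschitz for $g(t)$, and
$$b(y)-b(x)\ge d_{t_k}(x,y)-3C_0r_k .$$
The following facts are consequences of \eqref{lower}. The pair $(d_t(x,\cdot),t)$ is $k$-admissible for $t\ge t_{k+1}$. Every $k$-admissible pair is $(k-1)$-admissible. The pair $(h_k(\cdot,t),t)$ is $(k-1)$-admissible for $t\ge t_k$.

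With $\chi_k=\chi_{\gamma(s),r_k}$, the two quantities to be estimated are
\begin{align*}
H_k&=r_k^{-2n}\int_0^L\int_{t_k}^0\int_X\chi_k|\nabla^2h_k|^2\,dV_t\,dt\,ds,\\
Q_k&=\sup_{(b,t)}\ r_k^{-2n}\int_0^L\int_X\chi_k|\nabla b-\nabla h_k|^2\,dV_t\,ds,
\end{align*}
where the supremum is over $k$-admissible pairs.

For a time-independent function $\chi$ we have
\begin{equation}\label{weight}
\frac d{dt}\int\chi u\,dV=\int\chi\Box u\,dV+\int(\Delta\chi-R\chi)u\,dV .
\end{equation}
With Proposition \ref{geom}(4) and Gronwall's inequality, this gives
\begin{align}
\int_{t'}^0\int\chi_k|\nabla^2u|^2dV\,dt&\le C\int\chi_k|\nabla u|^2dV_{t'},\label{energy}\\
\sup_{t\geq t_k}\int\chi_kq_k\,dV_t&\le C\int_{t_k}^0\int\chi_k|\nabla^2h_k|^2dV\,dt,\label{qlate}
\end{align}
where $t'\geq t_k$ and $u$ is caloric on $[t',0)$. In particular $H_k+Q_k\le CL$. Finally, for $k\ge1$,
\begin{equation}\label{far}
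\chi_k\le Ce^{-D/2}\chi_{k-1}\qquad\textnormal{outside }B(\gamma(s),Dr_k).
\end{equation}

\subsection{Second order estimates along a geodesic}
The geodesic controls $\nabla^2h_k$ only before time $t_l$. We need to control it up to time $0$, and we treat the $(1,1)$ part and the $(0,2)$ part separately.

\begin{lemma}\label{conj}
For each $s$ and $k$ there is a caloric function $\vartheta$ such that, for every $D$,
$$|d^ch_k-d\vartheta|^2\le C_D\,\bar e_k(s)\qquad\textnormal{on }B(\gamma(s),Dr_k)\times[t_{k+1},0).$$
\end{lemma}

\begin{proof}
We use the base point $(\gamma(s),t_l)$. Let $a_k^2=\int_{t_k}^{t_{k+1}}\tau\|S\|_2^2\,dt$, where $\tau=t_l-t$. By \eqref{q}, we can choose $t_k'\in[t_k/4,t_k/8]$ at which
$$\tau\|S\|_2\le Ca_k,\qquad \tau\|\nabla^2h_k\|_2^2\le Ce_k .$$
Let $E_k=\EE(d^ch_k)$ at time $t_k'$, and extend the minimizer $\vartheta_k$ as a caloric function. Note that $E_0\le1$.

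For $k\ge1$ put $\psi=h_k-h_{k-1}$. By \eqref{bochner} and \eqref{q},
$$\int|\nabla\psi|^2d\nu_{t_k}=|\nabla\psi|^2(\gamma(s),t_l)+2\int_{t_k}^{t_l}\|\nabla^2\psi\|_2^2\,dt\le2(e_k+e_{k-1}).$$
So $\beta=d^ch_k-d\vartheta_{k-1}$ satisfies $\|\beta\|_2^2\le C(E_{k-1}+e_k+e_{k-1})$ at time $t_k$. By \eqref{hyper}, the same bound holds for $\|\beta\|_4^2$ at time $t_k'$. Since $|d\beta|\le C|\nabla^2h_k|$, Lemma \ref{exact} gives
$$E_k\le\big(Ca_k+\tfrac12\Lambda^{-2}\big)E_{k-1}+C(e_k+e_{k-1}).$$
By \eqref{entropy} and \eqref{iter}, $E_k\le C\bar e_k$. Now apply Lemma \ref{transfer} to $|d^ch_k-d\vartheta_k|$, starting at time $t_k/8=m_0t_{k+1}$.
\end{proof}

For the $(0,2)$ part there is an energy inequality in which the curvature does not appear, apart from the variation of the volume form.

\begin{lemma}\label{ks}
Let $h$ be a real caloric function, and let $\kappa=\dbar\nabla^{1,0}h$. For $t\geq t_k$,
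$$\frac d{dt}\int\chi_k|\kappa|^2dV\le Cr_k^{-2}\int\chi_k|\kappa|^2dV .$$
\end{lemma}

\begin{proof}
Let $Z^i=\omega^{i\bar j}h_{\bar j}$, so that $\kappa^i_{\bar j}=\partial_{\bar j}Z^i$. In a unitary frame,
$$\partial_tZ^i=R_{j\bar i}h_{\bar j}+\nabla_{\bar i}\Delta h=\nabla_j\kappa^i_{\bar j}=:\xi^i .$$
Hence $\partial_t\kappa=\dbar\xi$. Choose the frame so that the Ricci form is diagonal, with eigenvalues $\lambda_i$. The variation of the metric contributes
$$\sum_{i,j}(\lambda_j-\lambda_i)|\kappa^i_{\bar j}|^2$$
to $\partial_t|\kappa|^2$. This sum vanishes because $\kappa^i_{\bar j}=h_{\bar i\bar j}$ is symmetric. Integrating by parts,
$$\frac d{dt}\int\chi_k|\kappa|^2dV\le\int\big(-2\chi_k|\xi|^2+C|\nabla\chi_k||\xi||\kappa|-R\chi_k|\kappa|^2\big)dV .$$
The lemma follows from $R\ge-C$ and $|\nabla\chi_k|\le C\chi_k/r_k$.
\end{proof}

\begin{proposition}\label{hess}
For $k\ge1$ and $D\ge1$,
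$$H_k\le C_DI_k+Ce^{-D/2}(H_{k-1}+Q_{k-1}).$$
\end{proposition}

\begin{proof}
Fix $s$, and let $B'=B(\gamma(s),Dr_k)$. By \eqref{q} and the lower bound in \eqref{gauss},
$$\int_{t_k}^{t_{k+1}}\int_{B'}|\nabla^2h_k|^2\le C_Dr_k^{2n}e_k .$$
Let $\beta=d^ch_k-d\vartheta$ be as in Lemma \ref{conj}, so that $|\partial\dbar h_k|\le C|\nabla\beta|$. Applying \eqref{weight} to $u=|\beta|^2$ and $\chi=\zeta_{\gamma(s),Dr_k}$ gives
$$\int_{t_{k+1}}^0\int_{B'}|\partial\dbar h_k|^2\le C_Dr_k^{2n}\bar e_k .$$
By Lemma \ref{ks},
$$\int_{t_k}^0\int\chi_k|\nabla^2h_k|^2\le C\int_{t_k}^{t_{k+1}}\int\chi_k|\nabla^2h_k|^2+C\int_{t_{k+1}}^0\int\chi_k|\partial\dbar h_k|^2 .$$
On the right side, the integrals over $B'$ are at most $C_Dr_k^{2n}\bar e_k$. By \eqref{far}, the integrals over $X\setminus B'$ are at most
$$Ce^{-D/2}\int_{t_k}^0\int\chi_{k-1}\big(|\nabla^2h_{k-1}|^2+|\nabla^2(h_k-h_{k-1})|^2\big).$$
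By \eqref{energy}, the last term contributes at most $Ce^{-D/2}\int\chi_{k-1}|\nabla h_k-\nabla h_{k-1}|^2dV_{t_k}$. Now integrate in $s$, and recall that $(h_k(\cdot,t_k),t_k)$ is $(k-1)$-admissible.
\end{proof}

\subsection{Estimates on tubes}

\begin{proposition}\label{tube}
Let $(b,t)$ be $k$-admissible, and let $\phi=b-h_k(\cdot,t)$. For all large $D$,
\begin{multline*}
\phi(y)-\phi(x)+c_Dr_k^{-2n}\int_0^L\int_{B(\gamma(s),Dr_k)}|\nabla\phi|^2dV_t\,ds\\
\le C_D\Big(r_k+I_k+H_k+\sqrt{(I_k+H_k)Q_k}\Big).
\end{multline*}
\end{proposition}

\begin{proof}
Rescale so that $r_k=1$, and drop the index $k$ from $h$, $q$, $\bar e$ and $\chi$. In this proof the constants may depend on $D$.

\step{1} We construct a kernel that is almost invariant under $\nabla h$. For $\mathbf p,\mathbf z\in X\times[-1/4,0)$, write $K_{\mathbf p}=K(\mathbf p;\cdot,\cdot)$ and define
$$W(\mathbf p,\mathbf z)=\int_{-1}^{-1/2}\int_XK_{\mathbf p}K_{\mathbf z}\,dV_{t'}\,dt' .$$
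On this time interval $K_{\mathbf z}\le C$, and $\frac d{dt'}\int K_{\mathbf z}^2dV=\int(2|\nabla K_{\mathbf z}|^2+RK_{\mathbf z}^2)dV$. Hence
\begin{equation}\label{kenergy}
\int_{-1}^{-1/2}\int_X|\nabla K_{\mathbf z}|^2dV_{t'}\,dt'\le C .
\end{equation}
Let $u$ be the caloric function equal to $K_{\mathbf z}$ at time $t'$. Then $W(\mathbf p,\mathbf z)$ is the integral of $u(\mathbf p)$ with respect to $t'$. By \eqref{bochner},
$$|\nabla u|^2(\mathbf p)+2\iint|\nabla^2u|^2K_{\mathbf p}=\int|\nabla K_{\mathbf z}|^2K_{\mathbf p}\,dV_{t'},$$
where the double integral runs from $t'$ to the time of $\mathbf p$. Applying \eqref{bochner} to the pair $h,u$, and using \eqref{q} and the Cauchy-Schwarz inequality, we get
$$\Big|\ip{\nabla h}{\nabla u}(\mathbf p)-\int\ip{\nabla h}{\nabla K_{\mathbf z}}K_{\mathbf p}\,dV_{t'}\Big|\le C\sqrt{q(\mathbf p)}\,\Big(\int|\nabla K_{\mathbf z}|^2dV_{t'}\Big)^{1/2}.$$
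Integrate this in $t'$, and add the same estimate with $\mathbf p$ and $\mathbf z$ exchanged. The two main terms add up to $-\iint K_{\mathbf p}K_{\mathbf z}\Delta h$, which is at most $C\sqrt{q(\mathbf p)}$ in absolute value by \eqref{q}. Using \eqref{kenergy}, we conclude that $|\nabla_{\mathbf p}W|+|\nabla_{\mathbf z}W|\le C$ and
\begin{equation}\label{invariant}
\big|\ip{\nabla h(\mathbf p)}{\nabla_{\mathbf p}W}+\ip{\nabla h(\mathbf z)}{\nabla_{\mathbf z}W}\big|\le C\big(\sqrt{q(\mathbf p)}+\sqrt{q(\mathbf z)}\big).
\end{equation}

\step{2} By \eqref{gauss}, there are $c_2>0$ and $D'$ such that $W\ge2c_2$ when the underlying points of $X$ are at $d$-distance less than $D$, and $W\le c_2$ when they are at distance at least $D'$. On $(X,g(t))$ define
$$\mu_s(z)=\big(W((\gamma(s),t_l),(z,t))-c_2\big)_+ .$$
This function vanishes outside $B'=B(\gamma(s),D')$, is at least $c_2$ on $B(\gamma(s),D)$, and satisfies $\mu_s+|\nabla\mu_s|\le C$. For large $D$, Proposition \ref{geom}(1) and \eqref{vol} show that its mass $M(s)=\int\mu_s\,dV_t$ lies between $c$ and $C$. By \eqref{invariant} and the definition of $e_k$,
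\begin{equation}\label{transport}
|\partial_s\mu_s+\ip{\nabla h}{\nabla\mu_s}|\le C\big(\sqrt{\bar e(s)}+\sqrt q\,\big)1_{B'}
\end{equation}
almost everywhere.

\step{3} Let $\bar\phi(s)=M(s)^{-1}\int\phi\mu_s\,dV_t$. By Proposition \ref{geom}(2),
\begin{equation}\label{poin}
\int_{B'}|\phi-\bar\phi|^2dV_t\le C\int\chi|\nabla\phi|^2dV_t .
\end{equation}
For almost every $s$,
\begin{align*}
M\bar\phi'=\int(\phi-\bar\phi)\partial_s\mu_s
={}&\int\mu_s\ip{\nabla\phi}{\nabla h}+\int(\phi-\bar\phi)\big(\partial_s\mu_s+\ip{\nabla h}{\nabla\mu_s}\big)\\
&-\int\big\langle\nabla h,\nabla\big(\mu_s(\phi-\bar\phi)\big)\big\rangle .
\end{align*}
In the first term we use $|\nabla h+\nabla\phi|\le1$, which says that
$$2\ip{\nabla\phi}{\nabla h}\le q-|\nabla\phi|^2 .$$
In the second term we use \eqref{transport} and \eqref{poin}. For the third, Lemma \ref{conj} shows that on $B'$ the field $\nabla h$ differs from $\pm J\nabla\vartheta$ by at most $C\sqrt{\bar e}$. The field $J\nabla\vartheta$ is divergence free, so only the difference contributes. Writing $\Gamma(s)=\bar e(s)+\int\chi q\,dV_t$, we obtain
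$$\bar\phi'+c\int_{B(\gamma(s),D)}|\nabla\phi|^2dV_t\le C\Gamma+C\Big(\Gamma\int\chi|\nabla\phi|^2dV_t\Big)^{1/2}.$$
By \eqref{qlate}, $\int_0^L\Gamma\,ds\le C(I_k+H_k)$. Since $\phi$ is $2$-Lipschitz, \eqref{quasi} gives $|\bar\phi(0)-\phi(x)|+|\bar\phi(L)-\phi(y)|\le C$. The proposition follows by integrating in $s$ and scaling back.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The first inequality in (1) follows from \eqref{lower}. Assertion (2) follows from (1), since $\pi$ is surjective and the diameter is bounded. It remains to prove the second inequality in (1). We may assume $\ell=d(x,y)>0$.

\step{1} We first bound $H_k+Q_k$. If $(b,t)$ is $k$-admissible, then $\phi(y)-\phi(x)\ge-5C_0r_k$. So Proposition \ref{tube} bounds the part of $Q_k$ that comes from the balls $B(\gamma(s),Dr_k)$. For $k\geq 1$, the remaining part is at most $Ce^{-D/2}Q_{k-1}$. This follows from \eqref{far}, because $(b,t)$ and $(h_k(\cdot,t),t)$ are both $(k-1)$-admissible. Fixing $D$ large and absorbing the square root, we get
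$$Q_k\le C(r_k+I_k+H_k)+\tfrac12\Lambda^{-3}Q_{k-1}.$$
Next apply Proposition \ref{hess} with a still larger value of $D$. This gives
$$H_k+Q_k\le C(r_k+I_k)+\Lambda^{-3}(H_{k-1}+Q_{k-1}).$$
We have $H_0+Q_0\le CL\le CI_0$, and $r_j+I_j\le\Lambda^{2(k-j)}(r_k+I_k)$ for $j\le k$. Hence $H_k+Q_k\le C(r_k+I_k)$.

All radii have now been fixed as multiples of the $r_k$, and we fix $r_0$. Apply Proposition \ref{tube} to $b=d_t(x,\cdot)$ and let $t\to0$. Using \eqref{lower}, we obtain
\begin{equation}\label{key}
\ell-d_{t_k}(x,y)\le C(r_k+I_k).
\end{equation}

\step{2} Define, for all $k\geq 0$,
$$\delta_k=\ell-d_{t_k}(x,y)+4C_0r_k .$$
By \eqref{lower}, the sequence $\delta_k$ is positive, and $\delta_j-\delta_l\ge2C_0r_j$ for $j<l$. By \eqref{inte}, $\int_0^Le_j\,ds\le2(\delta_j-\delta_l)$.

Let $k_0\ge0$ be the least index with $r_{k_0}\le\ell$. Then $\ell\le Cr_{k_0}$ and $\delta_{k_0}\le Cr_{k_0}$. For $k\ge k_0$ we use \eqref{key} with $l=k+2$, so that $L\le Cr_{k_0}$. The terms of $I_k$ with $j<k_0$, together with the term $\Lambda^{-2k}L$, are at most $C\Lambda^{-2(k-k_0)}L\le Cr_k$. Therefore
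\begin{equation}\label{hole}
\delta_{k+2}\le\delta_k\le C_*\sum_{j=k_0}^k\Lambda^{-2(k-j)}(\delta_j-\delta_{k+2}),\qquad k\ge k_0,
\end{equation}
where $C_*$ does not depend on $x$, $y$ or $k$.

\step{3} Choose $\alpha\in(0,1/2)$ so small that
$$C_*\sum_{i\ge0}\Lambda^{-2i}\big(\Lambda^{2\alpha(i+2)}-1\big)\le1 .$$
We claim that $\delta_k\le M_k:=\Lambda\delta_{k_0}\Lambda^{-2\alpha(k-k_0)}$ for all $k\ge k_0$. This is clear for $k_0$ and $k_0+1$. Suppose that it holds up to $k+1$ and that $\delta_{k+2}>M_{k+2}$. Then
$$\delta_j-\delta_{k+2}\le M_{k+2}\big(\Lambda^{2\alpha(k-j+2)}-1\big),\qquad k_0\le j\le k,$$
and \eqref{hole} gives $\delta_{k+2}\le M_{k+2}$, a contradiction. This proves the claim, and so $\delta_k\le C\ell^{1-2\alpha}r_k^{2\alpha}$.

If $t\in[t_k,t_{k+1})$ with $k\ge k_0$, then \eqref{lower} gives
$$\ell-d_t(x,y)\le\delta_k\le C\ell^{1-2\alpha}|t|^\alpha .$$
If $t<t_{k_0}$, then $\ell\le C\sqrt{|t|}$ and the same bound is trivial. \qed

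\medskip

\noindent{\bf Proof of Corollary \ref{holder}.}
Let $-1\le s<t<0$. The flow is smooth at earlier times, and by \eqref{lower} we only need an upper bound for $d_t-d_s$. Theorem \ref{main} gives $d_t-d_s\le C|s|^\alpha$.

By \cite[Theorem 1.1]{BZ}, a closed Ricci flow on a unit time interval with bounded scalar curvature and entropy satisfies $d_{t}\le e^{C\sqrt{t-s}}d_{s}+C\sqrt{t-s}$ for $s<t$. We apply this on $[2s,s/2]$ after rescaling, using \eqref{basic}. It gives $d_t-d_s\le C\sqrt{(t-s)/|s|}$ for $t\le s/2$. For $t>s/2$ this follows from the diameter bound. The smaller of the two bounds is at most $C(t-s)^{\alpha/(1+2\alpha)}$. \qed

\section{Examples and a conjecture}

The error $|d_t-d_T\circ\pi|$ cannot in general be smaller than a multiple of $(T-t)^{1/2}$. When the flow on a surface contracts a $(-1)$-curve, its Type I rescalings converge to the soliton of Feldman, Ilmanen and Knopf \cite{FIK,CHM}. So the curve has diameter comparable to $(T-t)^{1/2}$, and it is a single point in $Y$.

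The exponent $1/2$ does hold if there is a finite set $Z\subset X$ with
$$|\ric_g|\le \frac{C}{d_t(\cdot,Z)^2+T-t}.$$
Indeed, let $\gamma$ be a minimizing geodesic and let $\gamma(s_0)$ be its closest point to a given $p\in Z$. Then $d_t(\gamma(s),p)\ge|s-s_0|/2$. Hence $\int_\gamma|\ric_g|\le C(T-t)^{-1/2}$, which can be integrated in time. This suggests the following statement, whose non-collapsing case is closely related to the uniform distance estimate sought in \cite{ZZ}.

\begin{conjecture}
At every finite time singularity of \eqref{krf}, collapsing or not, there exists $C>0$ such that for all $x,y\in X$ and $t\in[0,T)$,
$$|d_t(x,y)-d_T(\pi(x),\pi(y))|\le C(T-t)^{1/2}.$$
\end{conjecture}

Our argument falls short of this in two places. First, the exponent is determined by the constant $C_*$ in \eqref{hole}, which we cannot make small. Second, the tube in Proposition \ref{tube} must keep a definite volume up to the singular time. In the collapsing case its volume tends to $0$, and Lemma \ref{ks} no longer controls the average of $|\kappa|^2$ over it.

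\end{document}
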